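\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\s}{\slashed}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\bf FERMI EXCITATIONS IN DENSE QUARK-GLUON PLASMA\\
AT NEXT-TO-LEADING ORDER}

\vspace{1cm}
{\bf Abstract}
\end{center}

At finite chemical potential the spectrum of soft quarks has a correction of order $g^2\mu$, whose one-loop value is gauge dependent. We show that two-loop diagrams contribute at the same order and calculate the complete correction. It is given in closed form for all four branches, for any soft momentum and soft bare mass, and it is the same in the Feynman and Coulomb gauges. In cold matter it is the full next-to-leading term of the spectrum. At any temperature it is the leading splitting between quark and antiquark excitations. For massless quarks at rest it depends on the number of flavours and is opposite in sign to the one-loop Feynman gauge shift.

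\section{Introduction}

In a weakly coupled plasma a quark with momentum of order $gT$ or $g\mu$ is a collective excitation. Its spectrum consists of the normal branch, the plasmino and their antiparticles [1], and a bare mass $m$ separates these branches even at rest [2]. In the leading, hard thermal loop (HTL) approximation the spectrum is gauge independent and even in $\mu$ [3,4], so it does not distinguish quarks from antiquarks. Kalashnikov [5] kept the terms of the one-loop self-energy that are linear in $\mu$. In the Feynman gauge he obtained a shift of order $g^2\mu$ for all branches, and four different effective masses for $m\ne0$. He later found a different spectrum in the Coulomb gauge [6]: for $m=0$ the shift at rest even changes sign. The review [7] points out that higher loops are needed to complete such results.

Most later work concerns $\mu=0$. There the first correction is of order $g^2T$ and comes from a resummed soft loop [8,9]. The one-loop power correction [10] and the hard two-loop self-energy, recently calculated in QED at $\mu=0$ [11], enter only at order $g^3T$, because the larger terms cancel [9,11]. At finite density the hard two-loop corrections are known for the gluon [12]. Two ingredients that we need first appeared in studies of ultrasoft fermions, with momenta below $g^2T$. They are the difference of the asymptotic quark and gluon masses and the ladder vertex corrections, both resummed at $\mu=0$ in [13]. The mass difference was studied at $\mu\ne0$ in a Yukawa model in [14]. To our knowledge the complete $g^2\mu$ term has not been obtained in a gauge theory.

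Here we calculate this term. At $\mu\neq0$ the larger two-loop terms no longer cancel, and they reduce to products of one-loop integrals. They remove the disagreement between [5] and [6] for every branch, momentum and mass. The general result is Eq.~(\ref{delta}). For $N_f$ massless flavours at $T=0$ the poles at rest are
\begin{equation}\label{cold}
\omega=\pm\frac{g\mu}{\pi}\sqrt{\frac{C_F}{8}}-\frac{g^2\mu}{16\pi^2}\,(C_F+2N_f)+O(g^3\mu),
\qquad C_F=\frac{N^2-1}{2N}.
\end{equation}
For $T\lesssim g\mu$ our result is the whole correction of relative order $g$. At higher temperature it is the whole part of that correction which is odd in $\mu$. We do not calculate the even part, of order $g^2T$. The derivation is perturbative and uses the usual separation of hard and soft momenta [4]. All error estimates are understood up to powers of $\ln g$.

\section{Lagrangian and expansion of the quark self-energy}

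We consider SU(N) gauge theory with the metric $(+,-,-,-)$,
\begin{equation}
{\cal L}=-\frac14(G^a_{\mu\nu})^2+\sum_f\bar\psi_f\big(i\s\partial+g\s A^at^a-m_f+\mu_f\gamma^0\big)\psi_f
-\frac{1}{2\alpha}(\partial\cdot A^a)^2+{\cal L}_{\rm ghost},
\end{equation}
with $C_A=N$ and $T_F=1/2$. QED with an inert neutralizing background is obtained by setting $C_A=0$ and $C_F=T_F=1$. We use the Feynman gauge $\alpha=1$ except in Sec.~3.4.

The inverse propagator of a flavour with mass $m$ and chemical potential $\mu$ is
\begin{equation}
S^{-1}(K)=\s K-m-\Sigma(K),\qquad K=(\omega,{\bf k}).
\end{equation}
The frequency $\omega=\mu+i\pi T(2l+1)$ is continued to real values after the frequency sums are done. Thus $\omega$ is counted from the bottom of the massless Fermi sea, and the variable $iq_4-\mu$ of [5,6] is our $-\omega$. The hard scale is $\Lambda=(\mu^2+\pi^2T^2)^{1/2}$. We assume that $\mu_f=O(\Lambda)$, that $k$ and all $m_f$ are $O(g\Lambda)$, and that $|\omega|-k$ is positive and of order $g\Lambda$. The coupling and the masses are renormalized at the scale $\Lambda$.

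The result will contain three parameters,
\begin{equation}\label{masses}
M^2=\frac{g^2C_F\Lambda^2}{8\pi^2},\qquad
M_g^2=\frac{g^2}{2}\Big[\frac{(C_A+T_FN_f)T^2}{3}+T_F\sum_f\frac{\mu_f^2}{\pi^2}\Big],\qquad
\lambda=\frac{g^2C_F\,\mu}{8\pi^2}.
\end{equation}
Here $2M^2$ and $M_g^2$ are the squared asymptotic masses of hard quarks and gluons. Let $v=(1,{\bf v})$ with $|{\bf v}|=1$, and let $\langle\dots\rangle$ be the average over ${\bf v}$. We define
\begin{equation}\label{LVW}
\begin{aligned}
L&=\Big\langle\frac{1}{v\cdot K}\Big\rangle=\frac{1}{2k}\ln\frac{\omega+k}{\omega-k},\\
V&=\Big\langle\frac{v}{v\cdot K}\Big\rangle=\Big(L,\ \frac{\omega L-1}{k}\,\hat{\bf k}\Big),\\
W&=\Big\langle\frac{v}{(v\cdot K)^2}\Big\rangle=\Big(\frac{1}{K^2},\ \frac{\omega/K^2-L}{k}\,\hat{\bf k}\Big).
\end{aligned}
\end{equation}
These satisfy $K\cdot V=1$, $K\cdot W=L$ and $\partial V/\partial\omega=-W$. The HTL inverse propagator is
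\begin{equation}\label{D}
D=\s K-m-M^2\s V .
\end{equation}
It is of order $g\Lambda$, and we need all terms of $\Sigma$ of order $g^2\Lambda$.

\paragraph{Soft loops.} Loops with momentum of order $g\Lambda$ are built from HTL propagators and vertices, which depend on the chemical potentials only through $M^2$ and $M_g^2$ [4]. Each such loop costs a factor $g^2$ times an occupation number. Fermi occupation numbers are bounded, while the Bose one is of order $T/g\Lambda$. Hence the only soft contribution above $O(g^3\Lambda)$ is the Bose-enhanced part of the one-loop diagrams. We call it $\Sigma_{\rm soft}$. It is $O(g^2T)$ and even in every $\mu_f$, and for $T\lesssim g\mu$ it can be dropped.

\paragraph{Hard loops.} We use the forward scattering representation [15]. After the frequency sums, an $n$-loop graph is a sum over sets of at most $n$ lines whose removal leaves the graph connected. These cut lines are put on shell and weighted with $n_B$ for a gluon or $-n_F$ for a quark. The rest of the graph is a vacuum amplitude. Repeated propagators are treated as mass derivatives.

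For hard momenta we expand in $K$ and $m$. A denominator is of order $\Lambda^2$ unless its momentum differs from a cut momentum $P$ only by $K$. In that case it is $\pm2P\cdot K$, and we call it small. The Feynman gauge numerators are polynomials, so a term with $j$ small denominators is $O(g^{2n}\Lambda^{1+j}/K^j)$.

We now show that $j\le n$. Put two lines in one class if their momenta agree up to sign at $K=0$. Small denominators occur only in a class that contains a cut line and carries both $P$ and $P-K$. Removing the $r$ lines of such a class breaks the graph into $r$ pieces arranged in a ring. Two pieces hold the external vertices, and the other $r-2$ are self-energy insertions. The class gives at most $r-1$ small denominators, mass derivatives included. It also accounts for at least $r-1$ loops, namely the ring and one loop in each insertion. No line inside an insertion belongs to another class of this kind, because $K$ can be routed along the other side of the ring. So different classes account for different loops, and $j\le n$. Therefore
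\begin{equation}\label{count}
\Sigma^{(n)}_{\rm hard}=O\big(g^{2n}\Lambda^{n+1}/K^n\big)=O(g^n\Lambda).
\end{equation}

Collinear regions do not increase this estimate. Suppose that $c$ cut momenta lie in a cone with $\theta^2\sim K/\Lambda$. Their scalar products are $O(\Lambda K)$, so by Lorentz invariance their forward amplitude is of order $\Lambda(\Lambda K)^{-c}$. Their phase space is of order $\Lambda^2(\Lambda K)^{c-1}$. The cone thus counts as a single cut line with extra powers of $g^2$.

We therefore need the one-loop graph through its first correction in $K/\Lambda$, and the two-loop terms with $j=2$. The bare mass enters the latter only through $m/\Lambda$ and $m^2/\Lambda K$, and can be dropped there. All the terms that we keep are finite, so the Dirac algebra can be done in four dimensions.

\section{Calculation of the quark self-energy}

We write $\int_P=-T\sum_{P_0}\int d^3p/(2\pi)^3$, and $Q=P-K$, $Q'=P'-K$. The sign $\simeq$ means equality of the hard parts up to $O(g^3\Lambda)$.

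\subsection{The one-loop diagram}

The one-loop self-energy is
\begin{equation}\label{S1}
\Sigma_1=-g^2C_F\int_P\frac{\gamma^\mu(\s P+m)\gamma_\mu}{(P^2-m^2)Q^2}
=g^2C_F\int_P\frac{2\s P-4m}{(P^2-m^2)Q^2}.
\end{equation}
It is convenient to allow masses $M_1,M_2=O(g\Lambda)$ in both lines and to define
\begin{equation}
J[f]=g^2C_F\int_P\frac{f(P)}{(P^2-M_1^2)(Q^2-M_2^2)}.
\end{equation}
Let $n_\pm=(e^{(p\mp\mu)/T}+1)^{-1}$, $n_B=(e^{p/T}-1)^{-1}$ and $\Delta=M_1^2-M_2^2$. Up to relative order $g^2$, the two cuts give
\begin{equation}\label{cuts}
J[f]=\frac{g^2C_F}{4\pi^2}\int_0^\infty p\,dp\sum_{\sigma=\pm}\Big\langle
\frac{n_\sigma\,f(\sigma pv)}{2\sigma p\,v\cdot K-K^2-\Delta}
+\frac{n_B\,f(\sigma pv+K)}{2\sigma p\,v\cdot K+K^2-\Delta}\Big\rangle .
\end{equation}
We expand in $1/p$ and use
\begin{equation}
\int_0^\infty dp\,(n_+-n_-)=\mu,\qquad \int_0^\infty p\,dp\,(n_++n_-+2n_B)=\frac{\Lambda^2}{2}.
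\end{equation}
The Bose terms that are odd in $\sigma$ cancel. For any function $h$ of the direction $v=P/P_0$, the leading terms are
\begin{equation}\label{rule}
J[h]=\lambda\Big\langle\frac{h}{v\cdot K}\Big\rangle,\qquad
J[P_0h]=\frac{M^2}{2}\Big\langle\frac{h}{v\cdot K}\Big\rangle .
\end{equation}
One more order of the expansion gives
\begin{equation}\label{JP}
J[2\s P]\simeq M^2\s V+\lambda\,(K^2+M_1^2-M_2^2)\,\s W .
\end{equation}
The next terms are $O(g^2K)$; their power divergences at small $p$ belong to the soft region. With $M_1=m$ and $M_2=0$ we obtain
\begin{equation}\label{S1res}
\Sigma_1\simeq M^2\s V+\lambda\big[(K^2+m^2)\s W-4mL\big].
\end{equation}

\subsection{The self-energy insertions}

There are four two-loop diagrams. The first two contain the one-loop gluon and quark self-energies:
\begin{equation}
\Sigma_a=-g^2C_F\int_P\frac{\gamma^\mu\s P\gamma^\nu\,\Pi_{\mu\nu}(Q)}{P^2Q^4},\qquad
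\Sigma_b=-g^2C_F\int_P\frac{\gamma^\mu\s P\,\Sigma_1(P)\s P\gamma_\mu}{P^4Q^2}.
\end{equation}
In the Feynman gauge the one-loop tensor $\Pi_{\mu\nu}$ is transverse [12]. With $P=Q+K$ and $\Sigma_1=\gamma_\mu\Sigma_1^\mu$, the two numerators become
\begin{equation}\label{numab}
\begin{aligned}
\gamma^\mu\s P\gamma^\nu\Pi_{\mu\nu}&=-\s P\,\Pi^\mu_{\ \mu}+2\gamma^\mu K^\nu\Pi_{\mu\nu},\\
\gamma^\mu\s P\,\Sigma_1\s P\gamma_\mu&=-2\s P\,(2P\cdot\Sigma_1)+2P^2\Sigma_1 .
\end{aligned}
\end{equation}
The two contractions reduce to tadpoles and scalar bubbles:
\begin{equation}\label{traces}
\begin{aligned}
\Pi^\mu_{\ \mu}(Q)&=2M_g^2+g^2Q^2\Big[4T_F\sum_fB_{ff}(Q)-5C_AB_{gg}(Q)\Big],\\
2P\cdot\Sigma_1(P)&=2M^2+2g^2C_F\,P^2B_{fg}(P).
\end{aligned}
\end{equation}
Here $B(X)=\int_Y[Y^2(Y-X)^2]^{-1}$, and the subscripts show whether its lines are quarks or gluons.

Every term in (\ref{numab}) and (\ref{traces}) with an explicit $K$, $Q^2$ or $P^2$ either loses a small denominator or gains a factor $K/\Lambda$. Such terms are $O(g^4\Lambda^2/K)=O(g^3\Lambda)$. The remaining terms are derivatives of (\ref{JP}) with respect to $M_2^2$ and $M_1^2$:
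\begin{equation}\label{Sab}
\Sigma_a+\Sigma_b\simeq g^2C_F\int_P2\s P\Big[\frac{M_g^2}{P^2Q^4}+\frac{2M^2}{P^4Q^2}\Big]
\simeq\lambda\,(2M^2-M_g^2)\,\s W .
\end{equation}

\subsection{The vertex corrections}

The crossed diagram and the diagram with a three-gluon vertex are
\begin{equation}\label{Scd}
\begin{aligned}
\Sigma_c&=g^4C_F\Big(C_F-\frac{C_A}{2}\Big)\int_P\int_{P'}\frac{N_c}{P^2Q^2P'^2Q'^2\,R^2},\\
\Sigma_d&=-g^4C_F\,\frac{C_A}{2}\int_P\int_{P'}\frac{N_d}{P^2Q^2P'^2Q'^2\,(P-P')^2},
\end{aligned}
\end{equation}
where $R=P+P'-K$ and
\begin{equation}\label{Ndef}
\begin{aligned}
N_c&=\gamma^\mu\s P\gamma^\nu\s R\gamma_\mu\s P'\gamma_\nu,\\
N_d&=\gamma_\mu\s P\gamma_\nu\s P'\gamma_\rho\big[g^{\mu\nu}(2P-P'-K)^\rho+g^{\nu\rho}(2P'-P-K)^\mu\\
&\hspace{4cm}+g^{\rho\mu}(2K-P-P')^\nu\big].
\end{aligned}
\end{equation}
Contracting the indices gives, for arbitrary momenta,
\begin{equation}\label{Nres}
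\begin{aligned}
N_c&=-8(P\cdot P')\s R=-4\s R\,(R^2+K^2-Q^2-Q'^2),\\
N_d&=4(P-P')^2(\s P+\s P')+4(P'^2-P^2)(\s P-\s P')\\
&\quad+2\big(\s P\s P'\s K+\s K\s P\s P'-2\s P'\s K\s P\big).
\end{aligned}
\end{equation}

Two small denominators arise only when one line is cut in each of the pairs $(P,Q)$ and $(P',Q')$. A term that cancels one of these four lines, or has a factor $K$, is therefore $O(g^3\Lambda)$. In the surviving terms the fifth propagator cancels, so the two integrals factorize and have no collinear singularity. Both diagrams leave the same integrand $-4(\s P+\s P')$, and their colour factors add up to $C_F^2$. By (\ref{rule}),
\begin{equation}\label{ladder}
\Sigma_c+\Sigma_d\simeq-8\,J[\s P]\,J[1]\simeq-4\lambda M^2L\,\s V .
\end{equation}

The sum of (\ref{S1res}), (\ref{Sab}) and (\ref{ladder}) is the self-energy through next-to-leading order:
\begin{equation}\label{Sigma}
\begin{aligned}
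\Sigma={}&M^2\s V+\lambda\Big[(K^2+m^2+2M^2-M_g^2)\,\s W-4L\,(m+M^2\s V)\Big]\\
&+\Sigma_{\rm soft}+O(g^3\Lambda).
\end{aligned}
\end{equation}
Since $K\sim M\sim M_g$, the two-loop terms in the bracket are as large as the one-loop terms. The bracket drops out at $\mu=0$, in agreement with [9,11].

\subsection{The Coulomb gauge}

The poles of a consistently calculated propagator should not depend on the gauge [16]. We test (\ref{Sigma}) by repeating the hard calculation in the Coulomb gauge. With $u=(1,{\bf 0})$, the tensor $g_{\mu\nu}$ in the gluon propagator is replaced by
\begin{equation}
g_{\mu\nu}+\frac{Q_\mu Q_\nu-Q_0(Q_\mu u_\nu+u_\mu Q_\nu)}{{\bf q}^2}.
\end{equation}
The new denominator is hard, so the same diagrams are needed.

At one loop we use $\s Q(\s P+m)=P^2-m^2-(\s K-m)(\s P+m)$ and the mirror identity. The terms in which the quark propagator cancels are either odd in $Q$ or $O(g^2K)$. The term with two factors of $\s K-m$ is also $O(g^2K)$. In the remaining terms $Q_0\s P/{\bf q}^2$ may be replaced by $\s v$, and (\ref{rule}) gives
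\begin{equation}\label{C1}
\Sigma_1^C-\Sigma_1^F\simeq-\lambda\big[(\s K-m)\s V\gamma^0+\gamma^0\s V(\s K-m)\big].
\end{equation}
This does not vanish on the HTL mass shell. It is the gauge dependence found in [6].

At two loops a gluon in one of the pairs must be transverse, since the Coulomb propagator has no pole. We may set $P=P_0v$ and $P'=P_0'v'$ in the numerators. Let $\epsilon$ and $\epsilon'$ be real transverse polarization vectors for $v$ and $v'$. From $\sum\epsilon^\mu\epsilon^\nu=-g^{\mu\nu}+v^\mu u^\nu+u^\mu v^\nu-v^\mu v^\nu$ we have
\begin{equation}\label{pol}
\begin{gathered}
\s\epsilon\s P=-\s P\s\epsilon,\qquad \sum_\epsilon\s\epsilon\s\epsilon=-2,\qquad
\sum_\epsilon\s\epsilon\s P\s\epsilon=2\s P,\\
\sum_{\epsilon'}(\epsilon'\cdot P)\,\s P\s\epsilon'\s P'=\frac{P\cdot P'}{P_0'}\,\s P\gamma^0\s P'.
\end{gathered}
\end{equation}
The third relation, together with the gauge independence of the asymptotic masses [17], shows that (\ref{Sab}) is unchanged.

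In diagram $d$ the exchanged gluon couples to two conserved currents, so its propagator may be kept in the Feynman form. The numerators (\ref{Ndef}) become
\begin{equation}
\begin{aligned}
N_c&=\sum\s\epsilon\s P\s\epsilon'(\s P+\s P')\s\epsilon\s P'\s\epsilon',\\
N_d&=2\sum\s\epsilon\s P\big[(\epsilon'\cdot P)\s\epsilon+(\epsilon\cdot P')\s\epsilon'\big]\s P'\s\epsilon' .
\end{aligned}
\end{equation}
By (\ref{pol}) both are equal to
\begin{equation}
-4\sum_{\epsilon'}(\epsilon'\cdot P)\s P\s\epsilon'\s P'-4\sum_\epsilon(\epsilon\cdot P')\s P\s\epsilon\s P'
=-4(P\cdot P')(P_0+P_0')\,\s v\gamma^0\s v'.
\end{equation}
At this order $R^2=-(P-P')^2=2P\cdot P'$. The integrals factorize again, and (\ref{rule}) gives
\begin{equation}\label{C2}
\Sigma_c^C+\Sigma_d^C\simeq-2\lambda M^2\,\s V\gamma^0\s V=-4\lambda M^2L\s V+2\lambda M^2V^2\gamma^0 .
\end{equation}

The last term is the difference from (\ref{ladder}). It turns each factor $\s K-m$ in (\ref{C1}) into the HTL inverse propagator:
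\begin{equation}\label{CF}
\Sigma^C-\Sigma^F\simeq-\lambda\big[D\,\s V\gamma^0+\gamma^0\s V\,D\big].
\end{equation}
Equivalently, $S_C^{-1}\simeq(1+\lambda\gamma^0\s V)\,S_F^{-1}\,(1+\lambda\s V\gamma^0)$. The two outer factors are invertible, so the poles coincide in the two gauges for every $k$ and $m$.

For $\alpha\ne1$ the gluon propagator has a double pole, and the counting (\ref{count}) changes. In QED this case follows from the Landau--Khalatnikov--Fradkin identity [18], $\partial S(K)/\partial\alpha=-g^2\int_P[S(P)-S(K)]/Q^4$. By (\ref{JP}) the leading hard part of the right side is $\lambda\s W/2$. Hence $\partial\Sigma/\partial\alpha\simeq\lambda D\s WD/2$, and the poles again do not move. This expression contains a three-loop term proportional to $\lambda M^4$, so for $\alpha\neq1$ two loops would not be enough.

\section{The spectrum of quark excitations}

We first recall why (\ref{D}) has four branches. For real $|\omega|>k$ the matrix $\gamma^0D$ is Hermitian. With $A=K-M^2V$, its eigenvalues are $A^0\pm({\bf A}^2+m^2)^{1/2}$, each twice degenerate. They increase strictly with $\omega$, because $\partial_\omega\gamma^0D=1+M^2\langle\gamma^0\s v/(v\cdot K)^2\rangle$ and $\gamma^0\s v\ge0$. As $\omega\to k$ from above, the larger eigenvalue tends to $-M^2/k$, and both are positive at large $\omega$. So there are exactly two roots $\Omega_1(k)\geq\Omega_2(k)$ above $k$. Together with $-\Omega_1$ and $-\Omega_2$ they solve
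\begin{equation}\label{F}
F\equiv A^2-m^2=K^2-2M^2+M^4V^2-m^2=0 .
\end{equation}

The terms of (\ref{Sigma}) that contain $\lambda$ change $A$ and $m$ by
\begin{equation}
\delta A=-\lambda\big[(K^2+m^2+2M^2-M_g^2)W-4M^2LV\big],\qquad\delta m=-4\lambda mL .
\end{equation}
Since $\delta{\bf A}$ vanishes with $k$ and $\delta m$ with $m$, first-order perturbation theory applies even when the two branches are close. Define
\begin{equation}
U=V\cdot W=\frac{1}{k^2}\Big(\frac{\omega}{K^2}-2L+\omega L^2\Big).
\end{equation}
Then $\partial F/\partial\omega=2(\omega-M^4U)$ and $A\cdot W=L-M^2U$. On the shell (\ref{F}) we also have $M^2A\cdot V=K^2-M^2-m^2$. Substituting these in $\delta F=2A\cdot\delta A-2m\,\delta m$, we find the shift $-\delta F/\partial_\omega F$ of the root $\Omega_i$:
\begin{equation}\label{delta}
\delta_i(k)=\lambda\,\frac{(K^2+m^2+2M^2-M_g^2)(L-M^2U)-4(K^2-M^2)L}{\omega-M^4U}\,\bigg|_{\omega=\Omega_i(k)} .
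\end{equation}

This expression is even in $\omega$, so the root $-\Omega_i$ has the same shift. The term $\Sigma_{\rm soft}$ is even in $\mu$ and so preserves the charge conjugation symmetry $\omega\to-\omega^*$. If it shifts $\Omega_i$ by $s_i=O(g^2T)$, the four branches are
\begin{equation}\label{spectrum}
\omega_i^{(+)}=\Omega_i+\delta_i+s_i,\qquad\omega_i^{(-)}=-\Omega_i+\delta_i-s_i^*,\qquad i=1,2,
\end{equation}
up to $O(g^3\Lambda)$. Equations (\ref{delta}) and (\ref{spectrum}) are our main result.

For $T\lesssim g\mu$ the terms $s_i$ are negligible and the spectrum is fully explicit. Since $\delta_i$ is real, the widths are then at most $O(g^3\mu)$, which is smaller than the shifts. At any temperature $s_i$ cancels in the difference between the quark and antiquark energies:
\begin{equation}\label{split}
{\rm Re}\,\omega_i^{(+)}-\big|{\rm Re}\,\omega_i^{(-)}\big|=2\delta_i(k)+O(g^3\Lambda).
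\end{equation}

\subsection{All soft momenta for $m=0$}

Here it is simplest to project on $\gamma^0\boldsymbol\gamma\cdot\hat{\bf k}=\eta=\pm1$. Put $x=\omega-\eta k$. The projections of $\gamma^0\s V$ and $\gamma^0\s W$ are
\begin{equation}
V_\eta=\frac{\eta}{k}(1-xL),\qquad W_\eta=\frac{\eta}{k}\Big(L-\frac{1}{\omega+\eta k}\Big).
\end{equation}
The leading equation $x=M^2V_\eta$ has the known parametric solution [1]
\begin{equation}
k=M\sqrt{f_\eta},\qquad\Omega=\xi k,\qquad
f_\eta=\frac{\eta}{\xi-\eta}-\frac{\eta}{2}\ln\frac{\xi+1}{\xi-1},\qquad 1<\xi<\infty .
\end{equation}
The normal branch has $\eta=1$ and the plasmino has $\eta=-1$. On this shell the residue is $Z=K^2/2M^2=(\xi^2-1)f_\eta/2$, and
\begin{equation}
M^2W_\eta=\frac{1-Z}{Z},\qquad xL=1-Z+\frac{x^2}{2M^2}.
\end{equation}
By (\ref{Sigma}) the shift is $\lambda Z[(K^2+2M^2-M_g^2)W_\eta-4xL]$. With $\kappa=M_g^2/M^2$ this becomes
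\begin{equation}\label{massless}
\delta_\eta=\lambda\Big[2(1-Z)^2-\kappa(1-Z)-2Z(\xi-\eta)^2f_\eta\Big],
\end{equation}
which replaces the shift in Eq.~(27) of [5].

At small momentum $\Omega=M+\eta k/3+\dots$ and $Z=1/2+\eta k/3M+\dots$, so that
\begin{equation}\label{smallk}
\delta_\eta=-\frac{\lambda}{2}(1+\kappa)+\lambda\kappa\,\frac{\eta k}{3M}+O(\lambda k^2/M^2).
\end{equation}
For $\mu>0$ the quark gap is therefore below the antiquark gap at every temperature. The initial slope $\eta/3$ acquires a correction odd in $\mu$, which is absent at one loop [6].

The contributions to the shift at $k=0$ are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & Feynman & Coulomb\\ \hline
one loop & $\lambda/2$ & $-\lambda/2$\\
self-energy insertions & $\lambda(1-\kappa/2)$ & $\lambda(1-\kappa/2)$\\
vertex corrections & $-2\lambda$ & $-\lambda$\\ \hline
sum & $-\lambda(1+\kappa)/2$ & $-\lambda(1+\kappa)/2$
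\end{tabular}
\end{center}
The first row reproduces Eq.~(51) of [6], with the opposite sign convention for $\omega$.

\subsection{The long wavelength limit for $m\ne0$}

At $k=0$ we have $L=1/\omega$ and $U=1/\omega^3$. The leading roots are $\Omega_{1,2}=\frac12(\sqrt{m^2+4M^2}\pm m)$, and (\ref{delta}) gives the four effective masses
\begin{equation}\label{four}
\omega_i^{(\pm)}=\pm\Omega_i+\lambda\,\frac{m^2+2M^2-M_g^2-3\Omega_i^2}{\Omega_i^2+M^2},\qquad i=1,2 .
\end{equation}
For $T\gg g\mu$ the even terms $s_i$ of (\ref{spectrum}) must be added. Equation (\ref{four}) is the gauge-independent replacement for Eq.~(41) of [5]. The mass renormalization $mI_Z$ kept there is $O(g^3\Lambda)$ in the present counting.

As a check, take $m\gg M,M_g$ on the normal branch. The two-loop terms are then negligible, and (\ref{delta}) tends to $-2\lambda m^2L/\omega$, or $-2\lambda$ at rest. This is the term linear in $\mu$ of the gauge-independent one-particle spectrum, Eq.~(21) of [6].

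For $m=0$ Eq.~(\ref{four}) agrees with (\ref{smallk}). At $T=0$ with equal chemical potentials, $\kappa=4T_FN_f/C_F$, and we obtain (\ref{cold}). For $N=3$, in the variable $E=\mu-\omega$ of [5], the result is
\begin{equation}
E=\mu\Big[1+\frac{(2+3N_f)\,g^2}{24\pi^2}\Big]\pm\frac{g\mu}{\sqrt6\,\pi}+O(g^3\mu).
\end{equation}
The one-loop Feynman gauge value of the bracket is $1-g^2/12\pi^2$, as in [6]; Eq.~(45) of [5] has $1-g^2/3\pi^2$. In cold massless QED with one flavour,
\begin{equation}
\omega=\pm\frac{e\mu}{2\sqrt2\,\pi}-\frac{5e^2\mu}{16\pi^2}+O(e^3\mu).
\end{equation}
In hot QCD with $N=3$, $m=0$ and $\mu_f\ll T$, we have $\kappa=3+N_f/2$. The splitting (\ref{split}) at rest is then $-(8+N_f)g^2\mu/12\pi^2$.

\section{Conclusion}

We have calculated the complete correction of order $g^2\mu$ to the four branches of the soft quark spectrum. Besides the one-loop terms it contains two-loop terms of equal size, which come from the asymptotic masses of the hard particles and from the vertex corrections. The vertex corrections cancel the difference between the one-loop spectra in the Feynman and Coulomb gauges. The four effective masses introduced in [5] thus have gauge-independent values at this order, given by (\ref{four}).

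In cold matter this correction has relative order $g$ and is the only one of that order. For massless fermions at rest it is about $8.5\%$ of the leading gap in QED. In three-flavour QCD it is about $0.36\,g$ times the gap, so the expansion is quantitative only at very high density.

Our formulas hold at fixed $k/M$ and $m/M$ as $g\to0$. They do not cover the far tail of the plasmino branch, where $|\omega|-k$ falls to $g^2\Lambda$ and the ladder diagrams must be summed to all orders. The widths in cold matter and the even term of order $g^2T$ at finite density require the resummed soft loop and are not calculated here.

\begin{center}
{\bf References}
\end{center}

\renewcommand{\labelenumi}{\arabic{enumi}.)}
\begin{enumerate}
\item V.~V.~Klimov, Sov. Phys. JETP {\bf 55} (1982) 199; H.~A.~Weldon, Phys. Rev. {\bf D 26} (1982) 2789.
\item R.~D.~Pisarski, Nucl. Phys. {\bf A 498} (1989) 423c; E.~Petitgirard, Z. Phys. {\bf C 54} (1992) 673.
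\item J.-P.~Blaizot and J.-Y.~Ollitrault, Phys. Rev. {\bf D 48} (1993) 1390.
\item E.~Braaten and R.~D.~Pisarski, Nucl. Phys. {\bf B 337} (1990) 569; H.~Vija and M.~H.~Thoma, Phys. Lett. {\bf B 342} (1995) 212; C.~Manuel, Phys. Rev. {\bf D 53} (1996) 5866.
\item O.~K.~Kalashnikov, {\it Fermi excitations in hot and dense quark-gluon plasma}, preprint BI-TP 96/55 (1996).
\item O.~K.~Kalashnikov, {\it Fermi spectra and their gauge invariance in hot and dense Abelian and non-Abelian theories}, hep-ph/9810317.
\item U.~Kraemmer and A.~Rebhan, Rept. Prog. Phys. {\bf 67} (2004) 351.
\item M.~E.~Carrington, A.~Gynther and D.~Pickering, arXiv:0805.0170; Sumit, N.~Haque and B.~K.~Patra, arXiv:2201.07173.
\item M.~E.~Carrington, hep-ph/0610372.
\item S.~Carignano, C.~Manuel and J.~Soto, arXiv:1712.07949.
\item A.~Hataei, arXiv:2606.27137.
\item T.~Gorda, R.~Paatelainen, S.~S\"appi and K.~Sepp\"anen, arXiv:2304.09187; A.~Ekstedt, arXiv:2304.09255.
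\item V.~V.~Lebedev and A.~V.~Smilga, Ann. Phys. {\bf 202} (1990) 229; Y.~Hidaka, D.~Satow and T.~Kunihiro, arXiv:1111.5015; D.~Satow, arXiv:1303.2684.
\item J.-P.~Blaizot and D.~Satow, arXiv:1402.0241.
\item O.~Espinosa, hep-ph/0501273; F.~T.~Brandt et al., hep-th/0601224 and hep-th/0609156; I.~Ghi\c{s}oiu et al., Nucl. Phys. {\bf B 915} (2017) 102.
\item R.~Kobes, G.~Kunstatter and A.~Rebhan, Nucl. Phys. {\bf B 355} (1991) 1.
\item F.~Flechsig and A.~K.~Rebhan, Nucl. Phys. {\bf B 464} (1996) 279.
\item L.~D.~Landau and I.~M.~Khalatnikov, Sov. Phys. JETP {\bf 2} (1956) 69; E.~S.~Fradkin, Sov. Phys. JETP {\bf 2} (1956) 361.
\end{enumerate}

\end{document}
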